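\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\thick}{\operatorname{thick}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[On complexes of finite CI-dimension]{An elementary proof of Bergh's theorem on complexes of finite complete intersection dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D09, 13D05, 13D07}

\keywords{Complete intersection dimension, complexity, thick subcategories, virtually small complexes}

\begin{abstract}
Bergh proved that the thick subcategory generated by a nonzero complex of finite complete intersection dimension contains nonzero complexes of every complexity up to that of the generator. We give an elementary and self-contained proof. It needs no finite generation theorem for cohomology and no Poincar\'e series.
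\end{abstract}

\maketitle

\section{Introduction}

Dwyer, Greenlees and Iyengar asked in \cite{DGI} whether a nonzero homologically finite complex $M$ of finite complete intersection dimension over a local ring $A$ must be virtually small, that is, whether $\thick_{D(A)}(M)$ must contain a nonzero complex of finite projective dimension. Bergh \cite[Theorem 3.2]{Bergh} proved more: this subcategory contains a nonzero complex of complexity $t$ whenever $0 \le t \le \cx M$.

Bergh finds a self-extension of $M$ whose cone has complexity exactly $\cx M-1$. This takes four substantial results: finite generation of cohomology over the cohomology operators \cite[Corollary 5.1]{AS}, base change for central elements of degree two \cite[Theorem 4.9]{AGP}, the existence of an element acting injectively in high degrees \cite[Lemma 2.5]{BIKO}, and rationality of the Poincar\'e series \cite[Corollary 3.10]{SW}. The recent extension to nonlocal rings in \cite{DFG} rests on the same argument. Letz \cite{Letz} treats the case $t=0$ differently, by a faithfully flat descent theorem derived from the converse coghost lemma.

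The proof given here uses none of these results, because it does not try to lower the complexity at each step. The cone of \emph{any} map $X \to \Sigma^2X$ has complexity at least $\cx X-1$. Hence a sequence of such cones that starts at $M$ and reaches complexity zero passes through all the values in between. To obtain such a sequence, it is enough to make finitely many elements of $\Ext_A^2(k,k)$ act nilpotently, one after another. The link between these elements and the cohomology operators is made by taking coordinates in a vector space.

The tools themselves are classical. Building the complexes as cones of self-extensions is Bergh's idea, and iterated cones of this kind are the Koszul objects of \cite{AI,BIKO}. Growth estimates like the one in Lemma \ref{cone} are standard; compare \cite{AT}. The operators of Lemma \ref{operators} are Eisenbud's \cite{Eisenbud}, and the second part of that lemma is a weak form of Gulliksen's finiteness theorem \cite{Gulliksen}, which we prove directly. Lemma \ref{descent} is an elementary substitute for \cite[Theorem 4.9]{AGP}.

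\section{Notation and terminology}

Throughout, $(A,\m,k)$ is a commutative Noetherian local ring, and $D(A)$ is its derived category, with suspension $\Sigma$. We write $\thick_{D(A)}(M)$ for the smallest full triangulated subcategory that contains $M$ and is closed under direct summands. A complex $X$ is \emph{homologically finite} if its total homology is finitely generated. It then has a \emph{free resolution}, by which we mean a bounded below complex of finitely generated free modules isomorphic to $X$ in $D(A)$.

Put $\Ext_A^n(X,Y)=\Hom_{D(A)}(X,\Sigma^nY)$, and let $\Ext_A^*(X,Y)$ be the direct sum over all $n \in \mathbb{Z}$. Composition makes it a left $\Ext_A^*(Y,Y)$-module and a right $\Ext_A^*(X,X)$-module. If $(F,\partial)$ and $(F',\partial')$ are free resolutions of $X$ and $Y$, then $\Ext_A^n(X,Y)$ consists of the homotopy classes of maps $u \colon F \to F'$ that lower degrees by $n$ and satisfy $\partial'u=(-1)^nu\partial$. An element \emph{acts nilpotently} on a module if some power of it annihilates the whole module.

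Let $X$ be homologically finite. Its \emph{Betti numbers} $\beta_n(X)=\dim_k\Ext_A^n(X,k)$ are the ranks of the modules in its minimal free resolution. They vanish for $n \ll 0$, and they all vanish only if $X$ is zero. The \emph{complexity} $\cx X$ is the least integer $t \ge 0$ with $\beta_n(X)=O(n^{t-1})$, and is infinite if there is no such integer. Thus $\cx X=0$ means that $X$ has a bounded free resolution, that is, $\pd_AX<\infty$.

We need two standard facts. First, if $A \to R$ is a flat local homomorphism and $X,Y$ are homologically finite, then there is an isomorphism
\begin{equation}\label{basechange}
R\otimes_A\Ext_A^*(X,Y) \cong \Ext_R^*(R\otimes_AX,R\otimes_AY)
\end{equation}
which respects composition. We treat it as an identification. Second, an element $\eta \in \Ext_A^2(X,X)$ fits into a triangle
$$X \xrightarrow{\eta} \Sigma^2X \to C \to \Sigma X.$$
The \emph{cone} $C$ of $\eta$ is homologically finite and lies in $\thick_{D(A)}(X)$. For each complex $N$ there is a long exact sequence
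\begin{equation}\label{les}
\cdots \to \Ext_A^n(C,N) \to \Ext_A^{n-2}(X,N) \xrightarrow{\cdot\eta} \Ext_A^n(X,N) \to \Ext_A^{n+1}(C,N) \to \cdots.
\end{equation}
Its maps are given by composition on the right, so they commute with left multiplication by elements of $\Ext_A^2(N,N)$.

\section{Complexes of finite CI-dimension}

A homologically finite complex $M$ has \emph{finite CI-dimension} \cite{AGP,SW} if $\pd_Q(R\otimes_AM)$ is finite for some \emph{quasi-deformation} $A \to R \leftarrow Q$. Here $A \to R$ is a flat local homomorphism, $Q$ is a local ring, and $R=Q/(f_1,\dots,f_c)$ for a $Q$-regular sequence $f_1,\dots,f_c$.

The proof of the theorem uses three lemmas. The first one records what happens when we pass to a cone, over any local ring.

\begin{lemma}\label{cone}
Let $X \in D(A)$ be homologically finite, and let $C$ be the cone of an element $\eta \in \Ext_A^2(X,X)$.
\begin{enumerate}
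\item[(i)] We have $\cx X \le \cx C+1$. If $X$ is nonzero, then so is $C$.
\item[(ii)] Let $N$ be a complex and $\gamma \in \Ext_A^2(N,N)$. Suppose either that $\gamma$ acts nilpotently on $\Ext_A^*(X,N)$, or that $\gamma\alpha=\alpha\eta$ for all $\alpha \in \Ext_A^*(X,N)$. Then $\gamma$ acts nilpotently on $\Ext_A^*(C,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $N=k$, the sequence \eqref{les} gives $\beta_n(X) \le \beta_{n-2}(X)+\beta_{n+1}(C)$. Iterating, we get $\beta_n(X) \le \sum_{i \le n+1}\beta_i(C)$, and both claims follow.

(ii) By \eqref{les}, the module $\Ext_A^*(C,N)$ is an extension of the kernel of $\cdot\eta$ by its cokernel. In the first case $\gamma$ acts nilpotently on both of these, and in the second case it annihilates both.
\end{proof}

The second lemma constructs the cohomology operators and shows that their nilpotence forces cohomology to vanish in high degrees.

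\begin{lemma}\label{operators}
Let $Q$ be a local ring and $R=Q/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a $Q$-regular sequence. One can assign to every homologically finite complex $Y \in D(R)$ elements $\chi_1^Y,\dots,\chi_c^Y \in \Ext_R^2(Y,Y)$ such that the following hold for all homologically finite $Y$ and $N$.
\begin{enumerate}
\item[(i)] $\chi_i^N\alpha=\alpha\chi_i^Y$ for all $i$ and all $\alpha \in \Ext_R^*(Y,N)$.
\item[(ii)] If $\pd_QY<\infty$ and every $\chi_i^N$ acts nilpotently on $\Ext_R^*(Y,N)$, then $\Ext_R^n(Y,N)=0$ for $n \gg 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, and put $f=f_i$ and $P=Q/(f_j \mid j \neq i)$. Then $R=P/(f)$, and $f$ is a nonzerodivisor on $P$, since regular sequences in a local ring may be permuted. Choose a free resolution $(F,\partial)$ of $Y$. Lift $F$ to a graded free $P$-module $L$, and lift $\partial$ to a map $d \colon L \to L$ of degree $-1$. Then $d^2=f\theta$ for a unique map $\theta$, and $\theta$ commutes with $d$ because $d^2$ does. Let $\chi_i^Y$ be the class of the chain map $\bar\theta \colon F \to \Sigma^2F$ induced by $\theta$.

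(i) Let $L',d',\theta'$ be the data chosen for $N$. Lift a representative of $\alpha \in \Ext_R^n(Y,N)$ to a map $v \colon L \to L'$. Then $d'v-(-1)^nvd=fh$ for some map $h$, and so
$$f(\theta'v-v\theta)=(d')^2v-vd^2=f\bigl(d'h+(-1)^nhd\bigr).$$
After cancelling $f$, we see that $\theta'v-v\theta$ is null-homotopic modulo $f$.

(ii) We use induction on $c$. For $c=0$ the claim holds because $Y$ has a bounded free resolution. Let $c>0$, keep the notation above with $i=1$, and let $C$ be the cone of $\chi_1^Y$. We first show that $\pd_{Q/(f)}C$ is finite.

Define a complex $G$ of free $P$-modules by
$$G_n=L_n\oplus L_{n-1}, \qquad \partial^G(x,y)=(dx+fy,\,-\theta x-dy).$$
The surjective chain map $G \to F$ that sends $(x,y)$ to $x$ modulo $f$ is a quasi-isomorphism. Indeed, a cycle $(fx,y)$ in its kernel has $y=-dx$, and so equals $\partial^G(0,x)$. Since $\pd_QY<\infty$, there is therefore a quasi-isomorphism $H \to G$ over $Q$, where $H$ is a bounded complex of finitely generated free $Q$-modules. Multiplication by $f$ is injective on both $H$ and $G$, so $H/fH \to G/fG$ is a quasi-isomorphism by the five lemma. The formula for $\partial^G$ shows that $\Sigma(G/fG)$ is the mapping cone of $\bar\theta$. Hence $\pd_{Q/(f)}C<\infty$.

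The operators constructed from $Q/(f)$ and the sequence $f_2,\dots,f_c$ are $\chi_2,\dots,\chi_c$, as the rings $P$ are the same. They act nilpotently on $\Ext_R^*(C,N)$ by Lemma \ref{cone}(ii), so $\Ext_R^n(C,N)=0$ for $n \gg 0$ by induction. By \eqref{les} and (i), multiplication by $\chi_1^N$ is then injective on $\Ext_R^*(Y,N)$ in all high degrees. It is also nilpotent, so $\Ext_R^n(Y,N)=0$ for $n \gg 0$.
\end{proof}

It remains to get from $R$ back to $A$. Let $\zeta \in \Ext_A^2(k,k)$, and let $X \in D(A)$ be homologically finite. A \emph{lift of $\zeta$ to $X$} is an element $\eta \in \Ext_A^2(X,X)$ such that
$$\zeta\alpha=\alpha\eta \quad \text{for all } \alpha \in \Ext_A^*(X,k).$$
The elements $\zeta$ that lift to every homologically finite complex form a subspace $Z$ of the finite-dimensional $k$-vector space $\Ext_A^2(k,k)$. Taking $X=k$ and $\alpha=1$ shows that a lift of $\zeta$ to $k$ is $\zeta$ itself. Hence the elements of $Z$ commute with each other.

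\begin{lemma}\label{descent}
Let $A \to R \leftarrow Q$ be a quasi-deformation. Then each of the operators $\chi_i^{R\otimes_Ak} \in R\otimes_A\Ext_A^2(k,k)$ lies in $R\otimes_AZ$.
\end{lemma}

\begin{proof}
Since $\m$ annihilates $\Ext_A^2(k,k)$, we can write $\chi_i^{R\otimes_Ak}$ as a finite sum $\sum_j b_j\otimes\xi_j$, where the $b_j \in R$ have $k$-linearly independent images in $R/\m R$. We show that $\xi_1 \in Z$; the other $\xi_j$ are treated in the same way. Choose an $A$-linear map $\varphi \colon R \to k$ with $\varphi(b_1)=1$ and $\varphi(b_j)=0$ for $j \neq 1$.

Let $X$ be homologically finite. By \eqref{basechange} we can write $\chi_i^{R\otimes_AX}=\sum_l r_l\otimes\eta_l$, with $r_l \in R$ and $\eta_l \in \Ext_A^2(X,X)$. For every $\alpha \in \Ext_A^*(X,k)$, Lemma \ref{operators}(i) gives
$$\sum_j b_j\otimes\xi_j\alpha=\sum_l r_l\otimes\alpha\eta_l \quad \text{in } R\otimes_A\Ext_A^*(X,k).$$
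As $\Ext_A^*(X,k)$ is a $k$-vector space, applying $\varphi\otimes 1$ yields $\xi_1\alpha=\sum_l\varphi(r_l)\alpha\eta_l$. So if $a_l \in A$ represents $\varphi(r_l)$, then $\sum_l a_l\eta_l$ is a lift of $\xi_1$ to $X$.
\end{proof}

We can now prove Bergh's theorem.

\begin{theorem}\label{main}
Let $M$ be a nonzero homologically finite complex of finite CI-dimension over a local ring $A$. Then $\cx M$ is finite, and $\thick_{D(A)}(M)$ contains a nonzero complex of complexity $t$ for each integer $t$ with $0 \le t \le \cx M$.
\end{theorem}

\begin{proof}
Let $\zeta_1,\dots,\zeta_s$ be a basis of $Z$. Put $M_0=M$, and for $1 \le j \le s$ let $M_j$ be the cone of a lift of $\zeta_j$ to $M_{j-1}$. These complexes lie in $\thick_{D(A)}(M)$. By Lemma \ref{cone}(i) they are nonzero, and
\begin{equation}\label{step}
\cx M_{j-1} \le \cx M_j+1.
\end{equation}
By Lemma \ref{cone}(ii) and induction on $j$, each of $\zeta_1,\dots,\zeta_j$ acts nilpotently on $\Ext_A^*(M_j,k)$.

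We claim that $\cx M_s=0$. Choose a quasi-deformation $A \to R \leftarrow Q$ with $\pd_Q(R\otimes_AM)<\infty$. A cone of a map between complexes of finite projective dimension has finite projective dimension, so $\pd_Q(R\otimes_AM_s)<\infty$ as well. By Lemma \ref{descent}, each $\chi_i^{R\otimes_Ak}$ is an $R$-linear combination of the commuting elements $\zeta_1,\dots,\zeta_s$. It therefore acts nilpotently on
$$R\otimes_A\Ext_A^*(M_s,k)=\Ext_R^*(R\otimes_AM_s,R\otimes_Ak).$$
By Lemma \ref{operators}(ii), this module vanishes in high degrees. So does $\Ext_A^*(M_s,k)$, since $R$ is faithfully flat over $A$. This proves the claim.

By \eqref{step}, we now have $\cx M \le s$. Moreover, the sequence of integers
$$\cx M=\cx M_0, \quad \cx M_1, \quad \dots, \quad \cx M_s=0$$
never drops by more than one at a step. It therefore takes every value between $0$ and $\cx M$.
\end{proof}

The case $t=0$ answers the question of Dwyer, Greenlees and Iyengar. Our construction also gives the known refinement concerning supports (see \cite{Letz} and \cite{DFG}).

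\begin{corollary}
Let $M$ be a nonzero homologically finite complex of finite CI-dimension over a local ring $A$. Then $\thick_{D(A)}(M)$ contains a complex of finite projective dimension with the same support as $M$. In particular, $M$ is virtually small.
\end{corollary}

\begin{proof}
Take the complex $M_s$ above. For a prime ideal $\p$, the complex $(M_j)_{\p}$ is the cone of a map $(M_{j-1})_{\p} \to \Sigma^2(M_{j-1})_{\p}$. By Lemma \ref{cone}(i) over $A_{\p}$, it is zero precisely when $(M_{j-1})_{\p}$ is zero.
\end{proof}

\end{document}
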